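\documentclass[12pt]{article}

\usepackage[top=80pt,bottom=85pt,left=67pt,right=67pt]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\text{d}}
\newcommand{\vol}{\text{vol}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf AdS$_2$ geometries and non-Abelian T-duality\\[4pt] beyond the near horizon limit}

\vskip 1cm
{\bf Abstract}
\end{center}

\noindent
The SL(2,$\mathbf{R}$) non-Abelian T-dual of AdS$_3\times$S$^3\times$CY$_2$ is built from an isometry that the D1-D5 system has only near its horizon. We show that this AdS$_2$ solution nevertheless extends to the full system. To every static D1-D5 background, with arbitrary harmonic functions, we associate solutions of massive Type IIA supergravity with 4 supersymmetries. We give them in closed form for any number of centres. When the ratio of charges at each centre matches the ratio of the two background fluxes, every centre develops the non-Abelian T-dual throat. These backgrounds belong to a class of localised D0-D4-D4$'$-D8-F1 intersections that we construct. The same class gives the brane origin of the AdS$_2\times$S$^3\times$CY$_2\times$I solutions defined by three functions $h_4,h_8,u$, which was previously known for constant $u$. The slope of $u$ measures a logarithmic bending of the flavour branes.

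\tableofcontents

\section{Introduction}

The microscopic description of extremal black holes \cite{SV} and the AdS/CFT correspondence \cite{Maldacena} both start from a brane configuration whose near horizon region is an AdS space. For many AdS$_2$ solutions in ten dimensions only the AdS region is known, and the branes have to be inferred from the fluxes. The complete brane solution is of particular interest in this dimension, because an AdS$_2$ throat can split into several smaller ones \cite{MMS}.

The problem is pronounced for solutions generated by non-Abelian T-duality (NATD) \cite{dlOQ,ST}. Dualisation of an SL(2,$\mathbf{R}$) group acting on AdS$_3$ was used to produce AdS$_2$ solutions in \cite{LNR,Ramirez}, and has since been developed in \cite{Conti,MR}. In \cite{Ramirez}, Ramirez applied it to the near horizon limit of the D1-D5 system. The result is an AdS$_2\times$S$^3\times$CY$_2\times$I solution of massive Type IIA, for which a D0-D4-D4$'$-D8-F1 brane set-up, a completion and a dual quiver were proposed. When the dualised group is an SU(2) transverse to the branes, one can dualise the whole brane solution and take the limit afterwards \cite{TTW}. This cannot be done for SL(2,$\mathbf{R}$), which is broken as soon as one leaves the throat or separates the branes.

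The solution of \cite{Ramirez} belongs to the class of \cite{LNRS1,LNRS2}, obtained by analytic continuation from \cite{LMNR} and defined by functions $h_4$, $h_8$ and $u$, with $u$ linear. For constant $u$ the underlying intersection was found in \cite{DP,FLP}. For non-constant $u$ there is an analysis of massless AdS$_3$ relatives \cite{DP2}, but to our knowledge no brane solution has been given for the AdS$_2$ class. The NATD solution has both a Romans mass and a non-constant $u$.

Intersections with eight supercharges are better understood. The D0-D8-F1 system was treated in \cite{JMO,MT,Imamura}, and the M2-M5-M5$'$ system, which reduces to D4-D4$'$-F1, by Lunin \cite{Lunin}. Many AdS solutions are now known to be scale invariant solutions of such systems \cite{DPa,Mohawk,BDTW}, and logarithmic scalings are considered in an appendix of \cite{BDTW}. Momentum, which becomes D0 charge in Type IIA, was added to Lunin's solutions in \cite{Topiary,Waves}. This leaves four supercharges, but the construction is eleven dimensional and has no Romans mass.

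The main purpose of this work is to extend the solution of \cite{Ramirez} away from the near horizon limit. We obtain three results.
\begin{enumerate}
\item We construct a class of localised D0-D4-D4$'$-D8-F1 backgrounds with four supersymmetries, governed by the equations \eqref{PDE}. It contains both the D0-D8-F1 system and Lunin's system.
\item We show that the solutions defined by $h_4,h_8,u$ are scale invariant members of this class, for any linear $u$ and with $h_4$ allowed to depend on the CY$_2$.
\item We solve the equations for an arbitrary static D1-D5 background. One centre, without constant terms in the harmonic functions, gives the solution of \cite{Ramirez}. Several centres give explicit geometries with a copy of that solution in each throat.
\end{enumerate}
We borrow the fibred form of the metric from \cite{Lunin}, the link between AdS factors and self-similar bending from \cite{Mohawk,BDTW}, and the idea of a string function linear along the string from \cite{JMO}.

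The plan of the paper follows this list. Section \ref{sec2} presents the intersection and proves that it is a supersymmetric solution. Section \ref{sec3} embeds the AdS$_2$ class in it. Section \ref{sec4} contains the extension of the NATD solution, its charges, and the brane description of its completion. We close with some open problems in Section \ref{sec5}.

\section{The D0-D4-D4$'$-D8-F1 intersection in massive IIA}\label{sec2}

In this section we construct backgrounds for the brane set-up in Table \ref{tab}. Here $X$ and $Y$ are four dimensional hyper-K\"ahler manifolds. In the applications $X=\mathbf{R}^4$ and $Y=\text{CY}_2$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline & $t$ & $z$ & $X$ & $Y$\\ \hline
D0 & x & & & \\ \hline
D4 & x & & & x\\ \hline
D4$'$ & x & & x & \\ \hline
D8 & x & & x & x\\ \hline
F1 & x & x & & \\ \hline
\end{tabular}
\end{center}
\caption{Directions along which the branes extend.}\label{tab}
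\end{table}

\subsection{The backgrounds}

We write $\dd x^i$ and $\dd y^a$ for orthonormal coframes of $X$ and $Y$, with $\dd x^i\wedge\star_X\dd x^j=\delta^{ij}\vol_X$ and likewise on $Y$. Derivatives of tensors on $X$ and $Y$ are covariant.

The data are two constants $m,n$ and three functions $Z_0,Z_1,w$ of $(x,y,z)$. We define
\begin{equation}
Z_4=\partial_zw,\qquad A=\frac{\dd_Yw}{Z_4},\qquad \vartheta=\dd z+A,\qquad D_a=\partial_a-A_a\partial_z,
\end{equation}
and assume $Z_0,Z_1,Z_4>0$. Thus $\partial_i$ acts at fixed $(y,z)$, while $D_a$ acts at fixed $(x,w)$. With $D=\dd y^aD_a$, any function obeys $\dd f=\partial_zf\,\vartheta+\dd_Xf+Df$, and $A=-Dz$. The definitions give
\begin{equation}\label{ids}
\begin{gathered}
\partial_zA=D\log Z_4,\qquad D_a\partial_iw=Z_4\,\partial_iA_a,\qquad Z_4\vartheta=\dd w-\dd_Xw,\\
\dd\vartheta=\vartheta\wedge D\log Z_4+\partial_iA_a\,\dd x^i\wedge\dd y^a .
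\end{gathered}
\end{equation}

The string frame backgrounds are
\begin{equation}\label{bg}
\begin{split}
ds^2&=-\frac{\dd t^2}{Z_1\sqrt{Z_0Z_4}}+\sqrt{Z_0Z_4}\left(\frac{\vartheta^2}{Z_1}+ds^2_X\right)+\sqrt{\frac{Z_0}{Z_4}}\,ds^2_Y,\\
e^{2\Phi}&=\frac{Z_0^{3/2}}{Z_1Z_4^{1/2}},\qquad\qquad B_2=\frac{\dd t\wedge\vartheta}{Z_1},\\
F_0&=m,\qquad F_2=mB_2+\dd\left(\frac{\dd t}{Z_0}\right),\qquad F_4=-n\,\vol_Y-\dd\left(\star_X\dd_Xw+\star_YA\right).
\end{split}
\end{equation}
Let $D^2=D_aD_a$ and
\begin{equation}
N=n-D^2z,\qquad J_0=Z_1\partial_zZ_0+mZ_0^2,\qquad J_4=Z_1\partial_zZ_4+NZ_4^2 .
\end{equation}
We will prove that \emph{the background \eqref{bg} solves the equations of motion of massive Type IIA and preserves at least four supersymmetries wherever}
\begin{subequations}\label{PDE}
\begin{align}
&\partial_zZ_1=mZ_0+NZ_4,\label{Pa}\\
&\nabla_X^2w+J_4=0,\label{Pb}\\
&\nabla_X^2Z_0+Z_4D^2Z_0+\partial_zJ_0=0,\label{Pc}\\
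&\nabla_X^2Z_1+D^2(Z_1Z_4)+2Z_4\,\partial_iA_a\,\partial_iA_a+mJ_0+NJ_4=0.\label{Pd}
\end{align}
\end{subequations}

For $w=z$, $n=0$ and $m\neq0$ these reduce to Imamura's equations \cite{Imamura}, $\partial_zZ_1=mZ_0$ and $(\nabla_X^2+\nabla_Y^2)Z_1+\frac12\partial_z^2Z_1^2=0$. For $m=n=0$ the background is the reduction of Lunin's \cite{Lunin}, with $Z_0$ describing the momentum of \cite{Topiary}.

If nothing depends on $Y$, then $A=0$ and $N=n$. Adding a function of $x$ to $w$ does not change $Z_4$, so \eqref{Pb} can be replaced locally by its $z$ derivative. The system becomes
\begin{equation}\label{sym}
\partial_zZ_1=mZ_0+nZ_4,\qquad \nabla_X^2Z_{0,4}+\partial_zJ_{0,4}=0,\qquad \nabla_X^2Z_1+mJ_0+nJ_4=0 .
\end{equation}

\subsection{Supersymmetry}

We follow the conventions of \cite{Tomasiello,LMT} and identify forms with their images in the Clifford algebra. Let $\Gamma$ be the chirality matrix, $H=\dd B_2$ and $H_M=\iota_MH$. Self-duality of the RR polyform reads $F=\Gamma F$. In terms of $\epsilon=\epsilon_1+\epsilon_2$, the Killing spinor equations are
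\begin{equation}\label{KSE}
\nabla_M\epsilon-\tfrac14H_M\Gamma\epsilon+\tfrac18\mathcal{F}\,\Gamma_M\epsilon=0,\qquad
\left(\Gamma^M\nabla_M-\tfrac14H\Gamma-\dd\Phi\right)\epsilon=0,
\end{equation}
where $\mathcal{F}=e^\Phi(F_0+F_2\Gamma+F_4)$. We use the frame
\begin{equation}
e^0=\frac{\dd t}{Z_1^{1/2}(Z_0Z_4)^{1/4}},\quad e^z=\frac{(Z_0Z_4)^{1/4}}{Z_1^{1/2}}\vartheta,\quad e^i=(Z_0Z_4)^{1/4}\dd x^i,\quad e^a=\Big(\frac{Z_0}{Z_4}\Big)^{1/4}\dd y^a .
\end{equation}
Let $\gamma_X$ and $\gamma_Y$ be the products of the four $e^i$ and of the four $e^a$. We orient spacetime so that $\Gamma=-\Gamma^{0z}\gamma_X\gamma_Y$, and we orient $X$ and $Y$ so that their parallel spinors have $\gamma_X=1$ and $\gamma_Y=-1$. The Killing spinors will be
\begin{equation}\label{spinor}
\epsilon=(-g_{tt})^{1/4}\epsilon_0,\qquad \Gamma^z\epsilon_0=\gamma_X\epsilon_0=-\gamma_Y\epsilon_0=\epsilon_0,
\end{equation}
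with $\epsilon_0$ independent of $t,z$ and parallel on $X\times Y$. There are four real such spinors. They obey $\Gamma\epsilon=\Gamma^0\epsilon$ and $\Gamma^{0z}\Gamma\epsilon=\epsilon$.

The equations \eqref{KSE} are linear in the spin connection, $\dd\Phi$, $H$ and $\mathcal{F}$. We exploit this by splitting these quantities into six pieces that can be checked separately. Define one 1-form for each brane,
\begin{equation}\label{alphas}
\begin{gathered}
\alpha_8=\frac{mZ_0}{Z_1}\vartheta,\qquad \alpha_{4'}=\frac{NZ_4}{Z_1}\vartheta-D\log Z_4,\\
\alpha_0=\dd\log Z_0+\alpha_8,\qquad \alpha_4=\dd\log Z_4+\alpha_{4'},\qquad \alpha_1=\dd\log Z_1-\alpha_8-\alpha_{4'},
\end{gathered}
\end{equation}
and the 2-form $G=(Z_0Z_4)^{1/4}Z_1^{-1/2}\,\partial_iA_a\,\dd x^i\wedge\dd y^a$. Each $\alpha$ has frame components only transverse to its brane. For $\alpha_1$ this is the content of \eqref{Pa}, which leaves
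\begin{equation}\label{alpha1}
\alpha_1=\dd_X\log Z_1+D\log(Z_1Z_4).
\end{equation}

We omit the connections of $X$ and $Y$, since $\epsilon_0$ is parallel with respect to them. Then \eqref{ids} gives
\begin{equation}\label{split}
\begin{split}
\dd e^0&=-\tfrac14(\alpha_0+\alpha_4+\alpha_{4'}+\alpha_8+2\alpha_1)\wedge e^0,\\
\dd e^z&=\tfrac14(\alpha_0+\alpha_4+\alpha_{4'}+\alpha_8-2\alpha_1)\wedge e^z+G,\\
\dd e^i&=\tfrac14(\alpha_0+\alpha_4-\alpha_{4'}-\alpha_8)\wedge e^i,\\
\dd e^a&=\tfrac14(\alpha_0-\alpha_4+\alpha_{4'}-\alpha_8)\wedge e^a,\\
\dd\Phi&=\tfrac14(3\alpha_0-\alpha_4-\alpha_{4'}-5\alpha_8-2\alpha_1),\\
H&=-\alpha_1\wedge e^0\wedge e^z-e^0\wedge G .
\end{split}
\end{equation}
The first line also fixes the derivative of the prefactor in \eqref{spinor}. Next, \eqref{ids} and \eqref{Pb} give
\begin{equation}\label{F4}
\begin{split}
F_4={}&\left(J_4\vol_X-\vartheta\wedge\star_X\dd_XZ_4\right)-\left(N\vol_Y+\vartheta\wedge\star_YD\log Z_4\right)\\
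&-\partial_iA_a\left(Z_4\,\dd y^a\wedge\star_X\dd x^i+\dd x^i\wedge\star_Y\dd y^a\right).
\end{split}
\end{equation}
After multiplication by $e^\Phi$, the three groups of terms are the Clifford products $\alpha_4\Gamma^z\gamma_X$, $-\alpha_{4'}\Gamma^z\gamma_Y$ and $\mathcal{M}\equiv G(\gamma_X-\gamma_Y)$. Moreover $e^\Phi F_0=\alpha_8\Gamma^z$ and $e^\Phi F_2=e^0\wedge\alpha_0$. Therefore
\begin{equation}\label{calF}
\begin{gathered}
\mathcal{F}=\alpha_0P_0+\alpha_4P_4+\alpha_{4'}P_{4'}+\alpha_8P_8+\mathcal{M},\\
P_0=-\Gamma^z\gamma_X\gamma_Y,\qquad P_4=\Gamma^z\gamma_X,\qquad P_{4'}=-\Gamma^z\gamma_Y,\qquad P_8=\Gamma^z .
\end{gathered}
\end{equation}
Each $P_p$ fixes $\epsilon$. It commutes with the gamma matrices transverse to the D$p$-brane and anticommutes with the parallel ones.

We now check \eqref{KSE} piece by piece. Recall that a term $\beta\wedge e^M$ in $\dd e^M$ adds $\frac12\Gamma_M{}^N\beta_N$ to $\nabla_M$.

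\paragraph{The D$p$-brane terms.} The part of $\nabla_M\epsilon$ linear in $\alpha_p$ is $\frac18\alpha_p\Gamma_M\epsilon$ for $M$ parallel to the brane, and $-\frac18\alpha_p\Gamma_M\epsilon$ for $M$ transverse. In both cases it cancels $\frac18\alpha_pP_p\Gamma_M\epsilon$. Contracting with $\Gamma^M$ gives $\frac{3-p}{4}\alpha_p\epsilon$, which cancels the dilaton term.

\paragraph{The F1 terms.} The part of $\nabla_M\epsilon$ linear in $\alpha_1$ is $-\frac14\Gamma_M\alpha_1\epsilon$ for $M=0,z$, and $-\frac14(\alpha_1)_M\epsilon$ otherwise. This equals $\frac14H_M\Gamma\epsilon$ because $\Gamma^{0z}\Gamma\epsilon=\epsilon$. The second equation in \eqref{KSE} becomes $(-\frac34+\frac14+\frac12)\alpha_1\epsilon=0$.

\paragraph{The terms in $G$.} Let $B,C$ run over $X\times Y$ and let $G_B=\iota_BG$. The spin connection is $\omega_{zB}=\frac12G_{BC}e^C$, $\omega_{BC}=-\frac12G_{BC}e^z$. The three terms of the first equation in \eqref{KSE} are
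\begin{equation}
\begin{array}{c|ccc}
M & \nabla_M\epsilon & -\frac14H_M\Gamma\epsilon & \frac18\mathcal{M}\Gamma_M\epsilon\\[2pt] \hline
0 & 0 & \frac14G\Gamma^0\epsilon & -\frac14G\Gamma^0\epsilon\\[2pt]
z & -\frac14G\epsilon & 0 & \frac14G\epsilon\\[2pt]
B & \frac14G_B\epsilon & -\frac14G_B\epsilon & 0
\end{array}
\end{equation}
The last entry vanishes because $\gamma_X=\gamma_Y$ on $\Gamma_B\epsilon$. Every row sums to zero. Finally, $\Gamma^M\nabla_M\epsilon=\frac14G\epsilon=\frac14H\Gamma\epsilon$, which is the second equation.

\medskip
This proves that \eqref{Pa} and \eqref{Pb} imply four supersymmetries.

\subsection{Bianchi identities and equations of motion}

We use the integrability result in Section 2.5 of \cite{LMT}, which builds on earlier work such as \cite{KT}. Suppose a configuration has a Killing spinor whose Killing vector is timelike, and obeys $\dd H=0$ and $\dd F=H\wedge F$. Then all equations of motion hold, provided that one component of the $B_2$ equation does. This is the component along the plane spanned by the null vectors $\bar\epsilon_1\Gamma^M\epsilon_1$ and $\bar\epsilon_2\Gamma^M\epsilon_2$. Here $\Gamma^{0z}\epsilon_{1,2}=\pm\epsilon_{1,2}$, so these vectors are the two null directions of the $(0,z)$ plane and the result applies.

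The identities for $H$, $F_0$ and $F_2$ are immediate from \eqref{bg}. So is the one for $F_4$, since $H$ and $F_2$ are both proportional to $\dd t$. The higher fluxes $F_6=\Gamma F_4$ and $F_8=\Gamma F_2$ follow from \eqref{calF},
\begin{equation}\label{F6frame}
e^\Phi F_6=e^0\wedge\left(\alpha_{4'}\wedge\gamma_X-\alpha_4\wedge\gamma_Y+e^z\wedge\mathcal{M}\right),\qquad e^\Phi F_8=\alpha_0P_0 .
\end{equation}
In coordinates they read
\begin{equation}\label{F68}
\begin{split}
F_6&=B_2\wedge F_4+\dd t\wedge\dd\left(Z_4^{-1}\vol_Y-Z_4\vol_X\right),\\
F_8&=-J_0\,\vol_X\wedge\vol_Y+\vartheta\wedge\star_X\dd_XZ_0\wedge\vol_Y+Z_4\vartheta\wedge\vol_X\wedge\star_YDZ_0 .
\end{split}
\end{equation}
The first line gives $\dd F_6=H\wedge F_4$ and $H\wedge F_6=0$. By \eqref{ids}, $\dd\vartheta\wedge\vol_Y=0$ and $\dd(Z_4\vartheta)\wedge\vol_X=0$. Hence
\begin{equation}
\dd F_8=-\left(\partial_zJ_0+\nabla_X^2Z_0+Z_4D^2Z_0\right)\vartheta\wedge\vol_X\wedge\vol_Y,
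\end{equation}
which vanishes by \eqref{Pc}.

It remains to check the $0z$ frame component of
\begin{equation}\label{Beom}
\nabla^P\left(e^{-2\Phi}H_{PMN}\right)=\frac12\sum_{p=0,2,\dots,8}\frac1{p!}F_{MNQ_1\dots Q_p}F^{Q_1\dots Q_p}.
\end{equation}
Let $|G|^2=G_{ia}G_{ia}$, so that $|\mathcal{M}|^2=2|G|^2$. By \eqref{F6frame} the right-hand side is
\[
e^{-2\Phi}\left(\alpha_0\cdot\alpha_8+\alpha_4\cdot\alpha_{4'}+|G|^2\right).
\]
For the left-hand side we contract with $B_2=e^0\wedge e^z$ and use the Leibniz rule and $\dd B_2=H$. This gives $-\nabla\cdot(e^{-2\Phi}\alpha_1)-e^{-2\Phi}(|\alpha_1|^2+|G|^2)$. The equation is therefore
\begin{equation}\label{gauss}
e^{2\Phi}\nabla\cdot\left(e^{-2\Phi}\alpha_1\right)+|\alpha_1|^2+2|G|^2+\alpha_0\cdot\alpha_8+\alpha_4\cdot\alpha_{4'}=0 .
\end{equation}
The weight $e^{-2\Phi}\sqrt{-g}$ is $\sqrt{Z_0Z_4}$ times the product measure on $\mathbf{R}^2\times X\times Y$. In the product measure, the divergence of $V_aD_a$ is $Z_4D_a(V_a/Z_4)$. Multiplying \eqref{gauss} by $Z_1\sqrt{Z_0Z_4}$ and using \eqref{alpha1}, the first two terms become $\nabla_X^2Z_1+D^2(Z_1Z_4)$. The other three become $2Z_4\partial_iA_a\partial_iA_a$, $mJ_0$ and $NJ_4$. This is \eqref{Pd}, and the proof is complete.

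\section{The AdS$_2\times$S$^3\times$CY$_2$ solutions and their brane origin}\label{sec3}

The solutions of \cite{LNRS1,LNRS2} without 2-form flux on $Y=\text{CY}_2$ are
\begin{equation}\label{class}
\begin{split}
ds^2&=\frac{u}{\sqrt{h_4h_8}}\left(\frac{h_4h_8}{\Delta}ds^2_{\text{AdS}_2}+ds^2_{\text{S}^3}\right)+\sqrt{\frac{h_4}{h_8}}\,ds^2_Y+\frac{\sqrt{h_4h_8}}{u}\dd\rho^2,\qquad \Delta=4h_4h_8-u'^2,\\
e^{-2\Phi}&=\frac{h_8^{3/2}\Delta}{4h_4^{1/2}u},\qquad B_2=-\frac12\Big(\rho+\frac{uu'}{\Delta}\Big)\vol_{\text{AdS}_2},\\
F_0&=h_8',\qquad F_2=-\frac12\Big(h_8+\frac{h_8'uu'}{\Delta}\Big)\vol_{\text{AdS}_2},\\
F_4&=\Big(2h_8\dd\rho-\dd\Big(\frac{uu'}{2h_4}\Big)\Big)\wedge\vol_{\text{S}^3}-\frac{h_8}{u}\star_Y\dd_Yh_4\wedge\dd\rho-\partial_\rho h_4\,\vol_Y .
\end{split}
\end{equation}
Away from sources, $u(\rho)$ and $h_8(\rho)$ are linear and $h_4(\rho,y)$ obeys
\begin{equation}\label{h4}
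\frac{h_8}{u}\nabla_Y^2h_4+\partial_\rho^2h_4=0 .
\end{equation}
We work where $u,h_4,h_8,\Delta>0$.

\subsection{Embedding in the intersection}

Choose functions $\Pi(\rho)$ and $s(\rho,y)$ with
\begin{equation}\label{sdef}
\Pi'=h_8,\qquad \partial_\rho s=\frac{h_4h_8}{u},\qquad \nabla_Y^2s=n-\partial_\rho h_4 .
\end{equation}
The last condition is a Poisson equation, which we solve locally at one value of $\rho$. It then holds for all $\rho$ by \eqref{h4}. If $h_4=h_4(\rho)$ we simply take $s=s(\rho)$ and $n=h_4'$.

Let $X=\mathbf{R}^4$, with radial coordinate $r$, and let $m=h_8'$. We define $\rho(r,y,z)$ implicitly by
\begin{equation}\label{bend}
z=s(\rho,y)-\frac{u'}{2}\log r,
\end{equation}
which is possible because $\partial_\rho s>0$. Then we set
\begin{equation}\label{wave}
w=\frac{\Pi}{r^2},\qquad Z_0=\frac{u}{h_8r^2},\qquad Z_1=\frac{\Delta}{4r^2},\qquad\text{so that}\qquad Z_4=\frac{u}{h_4r^2}.
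\end{equation}
We claim that \emph{\eqref{wave} solves \eqref{PDE} and gives the background \eqref{class}.}

Keeping $(x,w)$ fixed now means keeping $(x,\rho)$ fixed. Hence $A=-\dd_Ys$ and $N=\partial_\rho h_4$, where derivatives of $s$ and $h_4$ along $Y$ are taken at fixed $\rho$. On functions $f(\rho,y)$ we have $\partial_z=\frac{u}{h_4h_8}\partial_\rho$ and $r\partial_r=\frac{u'}{2}\partial_z$. Equation \eqref{Pa} follows at once. We also get
\begin{equation}\label{lap}
r^4\nabla_X^2\frac{f}{r^2}=\partial_z\mathcal{O}f=\mathcal{O}\partial_zf,\qquad \mathcal{O}=\frac{u'^2}{4}\partial_z-u' .
\end{equation}
Write $f_p=r^2Z_p$, $m_0=m$ and $m_4=N$. For $p=0,4$,
\begin{equation}\label{ric}
\mathcal{O}f_p+r^4J_p=u\,\partial_\rho f_p-u'f_p+m_pf_p^2,
\end{equation}
and the right-hand side vanishes for $f_0=u/h_8$ and $f_4=u/h_4$. Since $\partial_z\Pi=f_4$ and $DZ_0=0$, this proves \eqref{Pb} and \eqref{Pc}.

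For \eqref{Pd} we use $\partial_zN=-\nabla_Y^2h_4/h_4$ and $r\partial_rA=-\frac{u'}{2}\dd_Y\log h_4$. These give
\begin{equation}
\begin{split}
r^4\left(\nabla_X^2Z_1+mJ_0+NJ_4\right)&=-\frac{u'^2f_4}{4}\,\frac{\nabla_Y^2h_4}{h_4},\\
r^4D^2(Z_1Z_4)&=\frac{u'^2f_4}{4}\left(\frac{\nabla_Y^2h_4}{h_4}-\frac{2|\dd_Yh_4|^2}{h_4^2}\right),\\
2r^4Z_4\,\partial_iA_a\partial_iA_a&=\frac{u'^2f_4}{4}\,\frac{2|\dd_Yh_4|^2}{h_4^2},
\end{split}
\end{equation}
whose sum is zero.

To identify the geometry we introduce
\begin{equation}
R=\frac{r^2}{u},\qquad ds^2_{\text{AdS}_2}=-4R^2\dd t^2+\frac{\dd R^2}{R^2},\qquad \vol_{\text{AdS}_2}=2\,\dd t\wedge\dd R .
\end{equation}
Then
\begin{equation}\label{square}
\vartheta=\frac{\Delta}{4u}\dd\rho-\frac{u'}{4}\frac{\dd R}{R},\qquad
\frac{4\vartheta^2}{\Delta}+\frac{\dd r^2}{r^2}=\frac{h_4h_8}{\Delta}\frac{\dd R^2}{R^2}+\frac{h_4h_8}{u^2}\dd\rho^2,
\end{equation}
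and the metric and dilaton of \eqref{bg} become those of \eqref{class}. The 2-form is
\[
B_2=R\,\dd t\wedge\dd\rho-\frac{uu'}{\Delta}\dd t\wedge\dd R,
\]
which differs from the one in \eqref{class} by $-\dd(\rho R\,\dd t)$. The flux $F_2=mB_2+\dd(h_8R\,\dd t)$ agrees with \eqref{class}. So does $F_4$, by \eqref{sdef} and $\star_X\dd_Xw=\big(\frac{uu'}{2h_4}-2\Pi\big)\vol_{\text{S}^3}$. This proves the claim.

Equation \eqref{bend} gives the meaning of $u'$. Flavour branes lie at fixed $\rho$, so in the coordinates of the intersection they follow the curves $z=\text{const}-\frac{u'}{2}\log r$. They are flat only for constant $u$. The dilatation of AdS$_2$ acts as
\begin{equation}\label{dil}
x\to\lambda x,\qquad t\to\lambda^{-2}t,\qquad z\to z-\frac{u'}{2}\log\lambda .
\end{equation}

\subsection{Scale invariant solutions}\label{converse}

There is a converse when nothing depends on $Y$. Fix $m,n>0$ and a constant $u'$. A solution of \eqref{sym} invariant under SO(4) and \eqref{dil} has $Z_p=f_p(s)/r^2$, with $s=z+\frac{u'}{2}\log r$. Introduce a coordinate $\rho$, a positive linear function $u(\rho)$ of slope $u'$, and positive functions $h_4,h_8$ by
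\begin{equation}
\dd s=\Big(f_1+\frac{u'^2}{4}\Big)\frac{\dd\rho}{u},\qquad mf_0=\frac{uh_8'}{h_8},\qquad nf_4=\frac{uh_4'}{h_4}.
\end{equation}
The first equation in \eqref{sym} lets us normalise $h_4h_8=f_1+u'^2/4$. By \eqref{lap}, the equations for $Z_0$ and $Z_4$ say that the expressions \eqref{ric} are constants $\kappa_0,\kappa_4$. The last equation says that $m\kappa_0=-n\kappa_4\equiv\kappa$. The whole system thus reduces to
\begin{equation}\label{kappa}
u^2h_8''=\kappa h_8,\qquad u^2h_4''=-\kappa h_4 .
\end{equation}

Equation \eqref{square} still holds, and the AdS$_2$ line element is replaced by
\begin{equation}
-\frac{mn}{h_4'h_8'}\,4R^2\dd t^2+\frac{\dd R^2}{R^2}.
\end{equation}
Now $(h_4'h_8')'=\kappa(h_8h_4'-h_4h_8')/u^2$, and $h_4\propto h_8$ forces $\kappa=0$ in \eqref{kappa}. So this line element is independent of $\rho$ exactly when $\kappa=0$. In that case, rescaling $(\rho,u)$ and the ratio $h_4/h_8$ sets $h_8'=m$ and $h_4'=n$, and we recover \eqref{class}. The parameter $\kappa$ deforms the class while preserving scale invariance and four supersymmetries.

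\section{The non-Abelian T-dual solution beyond the near horizon limit}\label{sec4}

Consider AdS$_3\times$S$^3\times$CY$_2$ with radius $2L$, CY$_2$ metric $M^2ds^2_Y$ and string coupling $g$. As shown in \cite{Ramirez}, its SL(2,$\mathbf{R}$) non-Abelian T-dual is \eqref{class} with
\begin{equation}\label{natd}
h_8=m\rho,\quad h_4=n\rho,\quad u=q\rho,\qquad m=\frac{L^2}{g},\quad n=\frac{L^2M^4}{g},\quad q=\frac{4L^4M^2}{g},
\end{equation}
and $\rho>2L^2$. That reference sets $g=1$. We have restored $g$ using the symmetry $e^\Phi\to ge^\Phi$, $F\to F/g$.

In this case $s=mn\rho^2/2q$, and \eqref{wave} becomes
\begin{equation}\label{natdZ}
Z_0=\frac{q}{mr^2},\qquad Z_4=\frac{q}{nr^2},\qquad Z_1=\frac{2qz+q^2\log r-q^2/4}{r^2}.
\end{equation}
The dual coordinate has dropped out of $Z_0$ and $Z_4$, which take the form of the harmonic functions of the D1-D5 throat. It enters only through $Z_1$, and linearly. This structure survives for general harmonic functions.

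\subsection{Extension to arbitrary D1-D5 backgrounds}

A static D1-D5 background on $\mathbf{R}^{1,1}\times X\times Y$ is specified by a D5 function $Z_4(x)$ and a D1 function $Z_0(x,y)$, with
\begin{equation}\label{D1D5}
\nabla_X^2Z_4=0,\qquad \mathcal{L}Z_0=0,\qquad \mathcal{L}=\nabla_X^2+Z_4\nabla_Y^2 .
\end{equation}
\emph{For any such pair and any constants $m,n$, we obtain a solution of massive Type IIA with four supersymmetries by taking $\vartheta=\dd z$ and}
\begin{equation}\label{linear}
Z_1=(mZ_0+nZ_4)\,z+W(x,y),\qquad \mathcal{L}W=-m^2Z_0^2-n^2Z_4^2 .
\end{equation}
The metric, dilaton, $B_2$, $F_0$ and $F_2$ are those of \eqref{bg}, and
\begin{equation}\label{F4lin}
F_4=n\left(Z_4^2\,\vol_X-\vol_Y\right)-\dd z\wedge\star_X\dd_XZ_4 .
\end{equation}

To prove this, take $w=zZ_4+w_0(x)$ with $\nabla_X^2w_0=-nZ_4^2$. Then $A=0$, $N=n$, $J_0=mZ_0^2$ and $J_4=nZ_4^2$, so \eqref{Pa}--\eqref{Pc} hold. Equation \eqref{Pd} reads $\mathcal{L}Z_1+m^2Z_0^2+n^2Z_4^2=0$. Its term linear in $z$ vanishes by \eqref{D1D5}, and the rest vanishes by \eqref{linear}.

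For $m=n=0$ this is the Abelian T-dual of the D1-D5 system with a momentum wave $W$. For $Z_0$ and $Z_4$ as in \eqref{natdZ} it contains the non-Abelian T-dual. The two duals thus lie in a single family, whose generic member has no SL(2,$\mathbf{R}$) symmetry. For $Z_0=Z_4=1$ and $n=0$ we recover the massive string of \cite{JMO}.

A second stack of D5-branes, wrapped on $X$, can be included as well. Let $H_4(x)$ and $\tilde H_4(y)$ be positive and harmonic, and define $w(x,y,z)$ through a parameter $\sigma$,
\begin{equation}
w=\sigma H_4+w_0(x),\quad z=\sigma\tilde H_4+z_0(y),\qquad \nabla_X^2w_0=-nH_4^2,\quad \nabla_Y^2z_0=n(1-\tilde H_4^2).
\end{equation}
Both $\partial_i$ and $D_a$ then act at fixed $\sigma$, so that $Z_4=H_4/\tilde H_4$, $N=n\tilde H_4^2$ and $\partial_iA_a=0$. Take $Z_1=\tilde H_4\big[(mZ_0+nH_4\tilde H_4)\sigma+W\big]$, with $Z_0$ and $W$ independent of $\sigma$. The system \eqref{PDE} reduces to $\mathcal{L}Z_0=0$ and $\mathcal{L}W=-m^2Z_0^2-n^2H_4^2\tilde H_4^2$, where now $\mathcal{L}=\tilde H_4\nabla_X^2+H_4\nabla_Y^2$.

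\subsection{Multi-centre solutions}

We return to \eqref{linear}, with $X=\mathbf{R}^4$, $m,n>0$ and finitely many centres $x_I$,
\begin{equation}
Z_0=a_0+\sum_I\frac{Q_0^I}{r_I^2},\qquad Z_4=a_4+\sum_I\frac{Q_4^I}{r_I^2},\qquad r_I=|x-x_I| .
\end{equation}
We take $a_0,a_4\geq0$ and $Q_0^I,Q_4^I>0$. Define the two-component vectors $v=(ma_0,na_4)$ and $v_I=(mQ_0^I,nQ_4^I)$. The equation to solve is $\nabla_X^2W=-|v+\sum_Iv_I/r_I^2|^2$. A solution is
\begin{equation}\label{W}
W=a_1-\frac{|v|^2|x|^2}{8}+\sum_I\left(\frac{Q_1^I+\frac12|v_I|^2\log r_I}{r_I^2}-v\cdot v_I\log r_I\right)+2\sum_{I<J}v_I\cdot v_J\,T_{IJ},
\end{equation}
where $a_1$ and $Q_1^I$ are arbitrary and $T_{IJ}$ must obey $\nabla_X^2T_{IJ}=-1/(r_I^2r_J^2)$. Here we used $\nabla_X^2\log r=2/r^2$ and $\nabla_X^2(r^{-2}\log r)=-2/r^4$.

The function $T_{IJ}$ is the well-known one-loop triangle integral \cite{UD}. Let $d=|x_I-x_J|$, and let $\zeta=\xi+i\eta$, $\eta\geq0$, be fixed by $|\zeta|=r_I/d$ and $|1-\zeta|=r_J/d$. Then
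\begin{equation}\label{T}
T_{IJ}=\frac{\mathcal{B}(\zeta)}{2d^2\eta},\qquad \mathcal{B}(\zeta)=\text{Im}\,\text{Li}_2(\zeta)+\arg(1-\zeta)\log|\zeta|,
\end{equation}
where $\mathcal{B}$ is the Bloch--Wigner dilogarithm \cite{Zagier}. To check this, note that $\nabla_X^2f=d^{-2}\eta^{-1}(\partial_\xi^2+\partial_\eta^2)(\eta f)$ for functions of $\zeta$. Differentiating $\dd\mathcal{B}=\log|\zeta|\,\dd\arg(1-\zeta)-\log|1-\zeta|\,\dd\arg\zeta$ gives
\begin{equation}
(\partial_\xi^2+\partial_\eta^2)\mathcal{B}=-\frac{2\eta}{|\zeta|^2|1-\zeta|^2},
\end{equation}
as required.

Away from $\zeta=0,1$, the function $\mathcal{B}$ is real analytic and odd in $\eta$. Hence $T_{IJ}$ is smooth away from the two centres, including on the axis through them. Near $x_I$ it has the expansion
\begin{equation}\label{Tseries}
T_{IJ}=\frac1{2d^2}\sum_{k\geq1}\frac{\text{Im}\,\zeta^k}{\eta}\left(\frac1{k^2}-\frac{\log|\zeta|}{k}\right),
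\end{equation}
so it diverges only logarithmically. The same is true at $x_J$, since $\mathcal{B}(1-\bar\zeta)=\mathcal{B}(\zeta)$. Using $\mathcal{B}(1/\bar\zeta)=\mathcal{B}(\zeta)$ we also find, at large $r$,
\begin{equation}\label{Tinf}
T_{IJ}=\frac{1+\log(r/d)}{2r^2}+O(r^{-3}\log r).
\end{equation}

The ten dimensional solution is smooth on the region
\begin{equation}
x\neq x_I,\qquad z>-\frac{W}{mZ_0+nZ_4}.
\end{equation}
On the lower boundary $Z_1$ has a simple zero, while $Z_0$ and $Z_4$ stay finite. This is the singularity that \eqref{natd} has at $\rho=2L^2$, interpreted in \cite{Ramirez} as a smeared OF1 plane.

\subsection{Near horizon limits}

The form of \eqref{bg} is unchanged by \eqref{dil}, provided that $w$ and the $Z$'s are rescaled by $\lambda^{-2}$. We can therefore approach the centre $x_I$ by setting
\begin{equation}\label{zoom}
x=x_I+\lambda\hat x,\qquad t=\lambda^{-2}\hat t,\qquad z=\hat z-\frac{q_I}{2}\log\lambda,\qquad q_I=\frac{|v_I|^2}{mQ_0^I+nQ_4^I},
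\end{equation}
and sending $\lambda\to0$. The shift of $z$ cancels the $\log\lambda$ coming from \eqref{W}. Using \eqref{Tseries} we obtain
\begin{equation}\label{limit}
\lambda^2Z_0\to\frac{Q_0^I}{\hat r^2},\qquad \lambda^2Z_4\to\frac{Q_4^I}{\hat r^2},\qquad
\lambda^2Z_1\to\frac{(mQ_0^I+nQ_4^I)\left(\hat z+\frac{q_I}{2}\log\hat r\right)+Q_1^I}{\hat r^2}.
\end{equation}
The corrections and their derivatives are $O(\lambda^2\log\lambda)$ on compact sets with $\hat r>0$.

If $mQ_0^I=nQ_4^I$, both quantities equal $q_I$. Then \eqref{limit} is \eqref{natdZ} after a constant shift of $\hat z$. Thus \emph{every centre with $mQ_0^I=nQ_4^I$ has the solution of \cite{Ramirez} as its near horizon limit}, with
\begin{equation}
4L_I^2=\sqrt{Q_0^IQ_4^I},\qquad M^4=\frac{n}{m},\qquad g_I=\frac{L_I^2}{m}.
\end{equation}
In particular, $2L_I$ is the radius of the corresponding AdS$_3$ throat of the D1-D5 background. If $mQ_0^I\neq nQ_4^I$, the limit is instead a solution of Section \ref{converse}, with $\kappa=mQ_0^I(mQ_0^I-q_I)\neq0$.

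Suppose now that all centres obey $mQ_0^I=nQ_4^I$ and that $a_0=a_4=a_1=0$. By \eqref{Tinf}, the limit $\lambda\to\infty$ can be taken in the same way. It gives \eqref{natdZ} with $q=\sum_Iq_I$, that is, $L^2=\sum_IL_I^2$. These solutions describe one non-Abelian T-dual throat that splits into any number of them, at arbitrary positions. If instead $a_0=a_4=1$, the functions $Z_0$ and $Z_4$ tend to one and the throats open into a massive string background of the type found in \cite{JMO}.

\subsection{Brane set-up and charges}

We set $\alpha'=1$ and $\text{Vol}_Y=(2\pi)^4$, and compute magnetic Page charges as $(2\pi)^{p-7}|\int\hat F_{8-p}|$. No regularised volume of AdS$_2$ is needed for these. Since $B_2$ is proportional to $\dd t$, the spatial components of $\hat F=e^{-B_2}\wedge F$ and $F$ agree. The background fluxes give $Q_{\text{D8}}=2\pi m$ and $Q_{\text{D4}'}=2\pi n$. Integrating \eqref{F68} and \eqref{F4lin} around the centre $x_I$ gives
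\begin{equation}\label{density}
\frac{\dd Q_{\text{D0}}}{\dd z}=\frac{Q_0^I}{2\pi},\qquad \frac{\dd Q_{\text{D4}}}{\dd z}=\frac{Q_4^I}{2\pi}.
\end{equation}
Each centre therefore carries D0 and D4 charge distributed uniformly along $z$. At fixed $r$ in a NATD throat, $z$ is quadratic in $\rho$, and \eqref{density} becomes $\dd Q_{\text{D0}}=h_4\,\dd\rho/2\pi$ and $\dd Q_{\text{D4}}=h_8\,\dd\rho/2\pi$. The linear growth of these densities with $\rho$ is the Jacobian of the change of coordinates.

The string flux is $e^{-2\Phi}\star H=\pm\star_X\dd_XZ_1\wedge\vol_Y$. The Maxwell charge through $\text{S}^3\times Y$ at fixed $z$ is thus
\begin{equation}\label{QF1}
Q_{\text{F1}}=-\frac{1}{4\pi^2}\int_{\text{S}^3}\star_X\dd_XZ_1 .
\end{equation}
For a sphere around $x_I$, \eqref{linear} gives
\begin{equation}
\frac{\partial Q_{\text{F1}}}{\partial z}=Q_{\text{D8}}\frac{\dd Q_{\text{D0}}}{\dd z}+Q_{\text{D4}'}\frac{\dd Q_{\text{D4}}}{\dd z}.
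\end{equation}
Hence $Q_{\text{D8}}$ strings end on each D0-brane and $Q_{\text{D4}'}$ strings end on each D4-brane. This is the Hanany-Witten rule \cite{HW} behind the baryon vertex interpretation of \cite{LNRS2,Ramirez}, obtained here from the backreacted solution.

\subsection{Completed NATD solution}

For continuous, piecewise linear $h_4(\rho)$ and $h_8(\rho)$, the function $s(\rho)$ is continuously differentiable. The map \eqref{bend} then extends across the flavour branes, where $m$ and $n$ jump and the $Z$'s are continuous.

The completion proposed in \cite{Ramirez} has $g=1$ and
\begin{equation}
u=q\rho,\qquad h_8=L^2\min(\rho,\,2\rho_P-\rho),\qquad h_4=M^4h_8,\qquad 2L^2<\rho<2\rho_P-2L^2 .
\end{equation}
In the $(r,z)$ plane it fills the strip between two translates of the curve $z=-\frac q2\log r$, on which $Z_1=0$. The D8 and D4$'$ flavour branes lie on a third translate between them. On one side of the flavour branes the solution is \eqref{natdZ}. On the other side $Z_0$ and $Z_4$ are multiplied by $\rho/(2\rho_P-\rho)$, so they depend on $z$ and the non-linear system \eqref{sym} is needed.

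From \eqref{wave} and \eqref{QF1},
\begin{equation}
Q_{\text{F1}}=\frac{\Delta}{4}-\frac{uu'}{4}\left(\frac{h_8'}{h_8}+\frac{h_4'}{h_4}\right).
\end{equation}
The jump of this charge across a flavour stack is proportional to $u'$, and equals $q^2$ at $\rho_P$. The flavour branes thus bend precisely when there is a net string flux ending on them.

\section{Conclusions}\label{sec5}

We have constructed localised D0-D4-D4$'$-D8-F1 backgrounds of massive Type IIA and shown that they contain the AdS$_2\times$S$^3\times$CY$_2\times$I solutions \eqref{class} for every linear $u$. In the coordinates of the intersection, the SL(2,$\mathbf{R}$) non-Abelian T-dual of the D1-D5 throat lies in a sector governed by linear equations. This allowed us to extend it to arbitrary D1-D5 harmonic functions, and to obtain it as the near horizon limit of explicit multi-centre solutions.

Our results hold in classical supergravity. The map \eqref{linear} generates solutions, but we have not shown that it comes from a worldsheet duality away from the throats. The multi-centre solutions inherit the singular boundary and the non-compact direction of the NATD solution. Completing them with flavour branes is a free boundary problem for \eqref{sym}, for which we have only the scale invariant solutions. Finally, it is natural to expect that the positions $x_I$ are Coulomb branch parameters of the quiver quantum mechanics proposed in \cite{Ramirez}. A derivation of this from the quiver would provide a new test of that proposal.

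\end{document}
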